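\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frL}{\mathfrak{L}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
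\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\hHom}{\widehat{\mathrm{Hom}}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\bPol}{\mathbf{Pol}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\OCar}{\Omega_{\mathrm{Car}}}
\newcommand{\DRCar}{\mathrm{DR}_{\mathrm{Car}}}
\newcommand{\PCar}{\mathrm{Pol}_{\mathrm{Car}}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\title[Finite Cartan models for arbitrary global quotients]{Finite Cartan models for shifted symplectic and Poisson structures on arbitrary global quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

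\begin{abstract}
Yeung described shifted symplectic and Poisson structures on the quotient of a derived affine scheme by a reductive group in terms of Cartan models. We show that his formulas, applied to a CDGA that may have generators in degree one, describe the quotient of any quasi-compact quasi-separated derived algebraic space by any linear algebraic group. For finitely presented quotients, this gives strict and finitely generated models of the de Rham algebra and of the algebra of shifted polyvectors. We also show that such models do not exist for all Artin stacks.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Shifted symplectic and Poisson structures on derived Artin stacks were defined in \cite{PTVV, CPTVV, Pri17}. The definitions involve homotopy limits, and in the Poisson case even the diagram whose limit one takes is given only up to coherent homotopy. Yeung \cite{Yeu21} removed both difficulties for $X=[\Spec A/G]$ with $G$ reductive. He proved that the forms and the $m$-shifted polyvectors of $X$ are computed by the Cartan models
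\begin{equation}\label{cartan_intro}
\bigl(\Omega^*(A)\otimes \Sym(\frg^*[-2])\bigr)^G
\qquad\text{and}\qquad
\bigl(\Pol^*(A,m)\otimes \Sym(\frg[-m])\bigr)^G .
\end{equation}
In this paper, we remove the hypotheses that the space is affine and that the group is reductive, while keeping the formulas \eqref{cartan_intro}.

Something has to change, because the weight zero part $A^G$ of \eqref{cartan_intro} has no positive cohomology, whereas $\cO_X$ usually does. It turns out to be enough to allow finitely many generators in degree $1$. For example, consider the punctured plane $Z=\bA^2\setminus 0$ and the affine line bundle $Y=\{x_1y_1+x_2y_2=1\}$ over it. The relative de Rham algebra of $Y\to Z$ is
\begin{equation}\label{example_intro}
B=\cO(Y)[\theta],\qquad |\theta|=1,\quad \partial x_i=0,\quad \partial y_1=-x_2\theta,\quad \partial y_2=x_1\theta .
\end{equation}
Since the fibres are contractible, $B$ computes the cohomology of $\cO_Z$. Since $\theta$ cancels the fibre direction in the cotangent complex, $B$ is \'etale over $Z$. One therefore expects $B$ to have the same forms and polyvectors as $Z$. Substituting $B$ for $A$ in \eqref{cartan_intro} should then describe $\mathbb{P}^1$ when $G=\bG_m$, and $B\bG_a$ when $G=\mathrm{SL}_2$.

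We call a CDGA of this shape a \emph{$G$-algebroid} (Definition \ref{algebroid_def}), and we write $\DRCar^*(B)$ and $\PCar^*(B,m)$ for the result of the substitution. A $G$-algebroid is \emph{finite} if it is generated over a smooth algebra by a finitely generated projective graded module. We write $\DR^*(X)$ and $\Pol^*(X,m)$ for the algebras underlying the definitions of \cite{Pri17}, which are also the definitions used in \cite{Yeu21}.

\begin{thm}[=Proposition \ref{model_prop}, Theorems \ref{atlas_thm}, \ref{poisson_thm}, \ref{sympl_thm}]\label{main_thm}
Let $X=[Z/H]$ be the quotient of a quasi-compact quasi-separated derived algebraic space by a linear algebraic group, and let $G$ be any reductive group containing $H$. There is a $G$-algebroid $B$ with equivalences
\[
\DR^*(X)\simeq \DRCar^*(B),\qquad \Pol^*(X,m)\simeq\PCar^*(B,m)\quad (m\in\mathbb{Z})
\]
of commutative algebras in bicomplexes and of weight graded $P_{m+2}$-algebras respectively. The spaces of $m$-shifted symplectic and Poisson structures on $X$ are equivalent to those in the Cartan model of $B$.

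If $Z$ is finitely presented, then $B$ can be chosen finite. In that case $\DRCar^*(B)$ and $\PCar^*(B,m)$ are finitely generated commutative algebras.
\end{thm}

In the situation of \cite{Yeu21} one can take $B=A$, and one recovers the main theorem there. The theorem already has content when $H=G$ is trivial. It then says that a shifted Poisson structure on a finitely presented derived scheme, which need not be quasi-projective or separated, is a system of multibrackets on one finitely generated CDGA.

It is natural to ask whether the conclusion holds for all finitely presented derived Artin stacks. It does not.

\begin{thm}[=Theorem \ref{counter_thm}]
The conclusion of Theorem \ref{main_thm} fails for the classifying stack of an elliptic curve. There is also a finitely presented stack with affine diagonal and torus stabilizers for which it holds with no finite $B$, whatever the reductive group $G$.
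\end{thm}

For stacks with affine diagonal, Proposition \ref{iff_prop} determines exactly when our construction applies.

Let us compare with earlier work. For affine $Z$ and non-reductive $H$, differential forms are treated in \cite{Yeu21} by Getzler's complex, and by Botta and Tamagni \cite[Proposition 4.2.3]{BT26} by a Cartan type model for the reductive quotient of $H$. The corresponding problem for polyvectors is raised in \cite[Section 2]{Yeu21}. Closed forms on reductive quotients of dg manifolds are studied in \cite{BKSY}. Positively shifted Poisson structures on classifying stacks and on smooth groupoid quotients are described in \cite{Saf21, BCLX}. The use of algebras such as \eqref{example_intro} as models for derived global sections appears in \cite{BD04, FHK19}, and the idea of treating de Rham type algebras as \'etale charts is that of \cite{CPTVV, Pri17, Pri19}.

The proof has three steps, which also give the plan of the paper.
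\begin{enumerate}
\item Write $X$ as a quotient by $G$, and find a smooth map $[Y/G]\to X$ with contractible fibres and with $Y$ affine (Section \ref{atlas_sec}).
\item Replace the relative de Rham algebra of this map by a $G$-algebroid (Section \ref{cartan_sec}).
\item Compare the Cartan model of this algebroid with the general definitions (Sections \ref{funct_sec} and \ref{comparison_sec}).
\end{enumerate}
Step 1 is a version of Jouanolou's trick \cite{Jou73}, which was extended by Thomason \cite{Wei89} and made equivariant in \cite{Tot04, Hoy17}. Those results need an ample supply of vector bundles, and the affine models of \cite{GK26} for separated schemes are not required to be smooth over the base. We work instead with torsors under coherent sheaves. These are not representable, but a fixed point construction (Lemma \ref{fixed_point}) turns them into schemes.

In Step 3, the main observation is that polyvectors are $\bA^1$-invariant as a functor of a smooth chart of $X$. This lets us replace the simplicial resolution by the tower of Stiefel approximations to $BG$ used in \cite{Tot99, MV99}. The Cartan polyvectors act strictly on this tower, with $\frg$ acting by contractions.

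\vspace{0.2cm}

\textbf{Notations and conventions.}

The base field $k$ has characteristic zero. Differentials have degree $1$ and are written $\partial$. The universal derivation $d:B\to\Omega^1(B)$ has degree $0$, and $\Lambda^pM=\Sym^p(M[-1])[p]$. The complex $\Pol^p(B,m)=\Hom_B(\Sym^p_B(\Omega^1(B)[m+1]),B)$ consists of symmetric multiderivations. With the shuffle product and the Schouten--Nijenhuis bracket, $\Pol^*(B,m)$ is a $P_{m+2}$-algebra, graded by the \emph{weight} $p$. As in \cite{Yeu21}, a non-positively graded CDGA $A$ is \emph{almost cofibrant} if $\Omega^1(A)$ is a cofibrant module and $\bL_A\to\Omega^1(A)$ is a quasi-isomorphism.

The group $G$ is always reductive, possibly disconnected, and its representations are rational. We fix a basis $\xi_i$ of $\frg$ with dual basis $u^i$, and write $L_i$ for the action of $\xi_i$. Linear maps between equivariant modules can be averaged \cite[Appendix A]{Yeu21}, so splittings and homotopies can always be made equivariant.

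Derived Artin stacks are quasi-compact with quasi-affine diagonal, except in Theorem \ref{counter_thm}(1). This includes the quotients in Theorem \ref{main_thm}. We write $X^{\cl}$ for the classical truncation. We say that $X$ is \emph{finitely presented} if $X^{\cl}$ is of finite type and $\bL_X$ is perfect. A \emph{chart} is a smooth map $U\to X$ from a derived affine scheme, and $\check C(U/X)$ is its \v{C}ech nerve.

A \emph{stacky CDGA} \cite[Section 3.1]{Pri17} is a CDGA $C=\bigoplus_{i\ge0}C_{(i)}$ with a second grading, called the \emph{level}, such that $\partial=\partial_0+\partial_1$, where $\partial_j$ raises the level by $j$. The \emph{intrinsic degree} is the degree minus the level. We put $C^{\#}=(C,\partial_0)$ and $\Tot C=\prod_iC_{(i)}$. The weak equivalences are the quasi-isomorphisms on $C^\#$, and the fibrations are the surjections. We say that $C$ is \emph{connective} if the cohomology of $C^\#$ lies in intrinsic degrees $\le0$.

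\section{Cartan models with generators in degree one}\label{cartan_sec}

\begin{defn}\label{algebroid_def}
A \emph{$G$-algebroid} is a CDGA $B$ with a $G$-action whose underlying graded $G$-algebra is $A\otimes\Sym(V[-1])$, where $V$ is a finite dimensional representation, and where the CDGA $A=B/(V)$ is non-positively graded and almost cofibrant. It is \emph{finite} if $A^0$ is a smooth $k$-algebra and $A=\Sym_{A^0}(P)$ as a graded algebra, for a finitely generated projective graded $A^0$-module $P$ in negative degrees.
\end{defn}

The ideal $(V)$ is generated by the elements of positive degree, so it is stable under $\partial$. We filter $B$ by its powers. Then $\gr B=A\otimes\Sym(V[-1])$ with $\partial V=0$. The differential of $B$ itself need not preserve the subalgebra $A$.

For any CDGA $B$ with a $G$-action, consider the equivariant DG module
\begin{equation}\label{ocar}
\OCar^1(B)=\Omega^1(B)\oplus(\frg^*[-1]\otimes B),\qquad \partial(db)=d(\partial b)+\sum_iu^iL_ib,\quad \partial u^i=0.
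\end{equation}
Following \cite{Yeu21}, put
\[
\DRCar^p(B)=\bigl(\Lambda^p_B\OCar^1(B)\bigr)^G,\qquad
\PCar^p(B,m)=\Hom_B^G\bigl(\Sym_B^p(\OCar^1(B)[m+1]),B\bigr).
\]
In the notation of \eqref{cartan_intro}, the first carries the de Rham differential $d\otimes\id$, which makes it a bicomplex by Cartan's formula. The second carries the Schouten--Nijenhuis bracket, extended linearly over $\Sym(\frg[-m])$. The differential is a derivation of this bracket, as in \cite[Section 2]{Yeu21}. For algebroids this also follows from Lemma \ref{rho_lem}.

\begin{defn}
Let $B$ be a $G$-algebroid. The \emph{space of $m$-shifted Poisson structures in the Cartan model of $B$} is the Maurer--Cartan space of the pronilpotent DG Lie algebra $\prod_{p\ge2}\PCar^p(B,m)[m+1]$.

The space of $m$-shifted pre-symplectic structures is the Dold--Kan space of $\tau^{\le0}\prod_{p\geq2}\DRCar^p(B)[m+2-p]$. The \emph{space of $m$-shifted symplectic structures} is the union of its non-degenerate components. Here, as in \cite{Pri17}, non-degenerate means that $N=\OCar^1(B)\otimes_BA$ is a perfect $A$-module and that the underlying $2$-form induces a quasi-isomorphism $N^\vee\to N[m]$.
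\end{defn}

To relate algebroids to stacks we use relative de Rham algebras. We prove the following in Appendix \ref{app_dr}. In it, $D^*$ is the derived left adjoint of the denormalization functor $D$ from stacky CDGAs to cosimplicial CDGAs \cite[Section 3.1]{Pri17}.

\begin{prop}\label{dr_prop}
To each chart $U\to X$ is attached a connective stacky CDGA $\bD(U/X)$, functorial in the arrow $U\to X$, with the following properties.
\begin{enumerate}
\item There is a natural equivalence $\bD(U/X)^\#\simeq\Sym_{\cO(U)}(\bL_{U/X}[-1])$, with $\bL_{U/X}$ in level $1$, under which $\partial_1$ is the universal derivation on $\cO(U)$.
\item If $U_\bullet\to\check C(U/X)$ is a degreewise \'etale map from a simplicial derived affine scheme with $U_0=U$, then $\bD(U/X)\simeq D^*\cO(U_\bullet)$, naturally in $U_\bullet$.
\end{enumerate}
\end{prop}

For a smooth affine variety $E$, we write $\bD(E)$ for $\bD(E/k)$, the usual de Rham algebra.

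\begin{defn}
A map $W'\to W$ of presheaves of spaces on classical affine schemes is \emph{soft} if, for each closed immersion $S_0\subset S$ of affine schemes (with $S_0$ possibly empty), the map
\[
W'(S)\longrightarrow W'(S_0)\times_{W(S_0)}W(S)
\]
is surjective on $\pi_0$. A map of derived stacks is soft if its truncation is.

Let $X\to BG$ be a map of derived Artin stacks. A \emph{Cartan atlas} is a smooth soft map $\cY\to X$ such that $\cY\to BG$ is affine. Thus $\cY=[Y/G]$ for a derived affine scheme $Y$.
\end{defn}

Soft maps are surjective and are stable under composition and base change. Vector bundles are soft.

Let $\cY\to X$ be a Cartan atlas, and put $Z=X\times_{BG}\Spec k$. For a chart $S\to BG$, the algebra $\bD(\cY_S/X_S)$ is linear over $\bD(S/S)=\cO(S)$, and by Proposition \ref{dr_prop}(1) its formation commutes with base change in $S$. These algebras therefore form a stacky CDGA in quasi-coherent complexes on $BG$. As $G$ is reductive, such complexes are modelled by complexes of representations. By rectification \cite[Theorem 4.5.4.7]{HA}, we obtain a stacky CDGA $\widetilde B$ with a strict $G$-action, well defined up to equivariant weak equivalence. We say that $\widetilde B$ \emph{represents} $\bD(Y/Z)$.

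\begin{defn}\label{model_def}
A $G$-algebroid $B$ is a \emph{Cartan model of $X$} if there are a Cartan atlas $[Y/G]\to X$, a representative $\widetilde B$ of $\bD(Y/Z)$, and an equivariant map of filtered CDGAs $\Tot\widetilde B\to B$ that induces a surjective quasi-isomorphism $\widetilde B^\#\to\gr B$.
\end{defn}

If $X=[\Spec A/G]$ with $A$ almost cofibrant, then the identity is a Cartan atlas and $A$ is a Cartan model. The algebra \eqref{example_intro} is a Cartan model of $\mathbb{P}^1$ and of $B\bG_a$.

\begin{prop}\label{model_prop}
If $X$ has a Cartan atlas, then it has a Cartan model. If $X$ is also finitely presented, then it has a finite Cartan model.
\end{prop}

\begin{proof}
The equivariant vector bundle $\bL_{Y/Z}$ has an equivariant complement $Q$ in some $\cO_Y\otimes V$. After replacing $Y$ by $\Spec\Sym Q$, we may assume that $\bL_{Y/Z}\simeq\cO_Y\otimes V$. Choose an almost cofibrant $G$-CDGA $A$ modelling $\cO(Y)$, for instance one that is semi-free on representations. If $X$ is finitely presented then so is $Y$, and we take $A$ as in Lemma \ref{finite_res}. Put $K'=A\otimes\Sym(V[-1])$, with $V$ in level $1$ and $\partial V=0$. We will perturb the differential of $K'$.

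Choose $\widetilde B$ cofibrant, and free as an algebra on representations in intrinsic degrees $\le 0$. Put $K=\widetilde B^\#$. By Proposition \ref{dr_prop}(1), there is an equivariant quasi-isomorphism $\phi:K\to K'$ preserving levels. We can make $\phi$ surjective. To do so, let $W$ be the part of $K'$ of negative intrinsic degree, adjoin to $\widetilde B$ free generators $W\oplus\partial_0W\oplus\partial_1W\oplus\partial_0\partial_1W$, and let $\phi$ be the inclusion on $W$ and zero on $\partial_1W$. Surjectivity in intrinsic degree $0$ then follows from surjectivity on cohomology.

Let $\frL(K)$ be the product over $i\ge1$ of the complexes of equivariant derivations of $K$ that raise the level by $i$. Define $\frL(K')$ in the same way, and define $\frL(K,K')$ using derivations along $\phi$. Consider
\[
\frL(K)\longrightarrow\frL(K,K')\longleftarrow\frL(K').
\]
For each $i$, the first map is a surjective quasi-isomorphism because $K$ is cofibrant. The second is a quasi-isomorphism because $\Omega^1(K)\otimes_KK'\to\Omega^1(K')$ is a quasi-isomorphism of cofibrant modules. Hence the fibre product $\frL(\phi)$, which is a complete DG Lie algebra, maps to $\frL(K)$ by a quasi-isomorphism for each $i$.

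Now $\partial_1$ is a Maurer--Cartan element of $\frL(K)$. By the Goldman--Millson theorem for complete filtered Lie algebras \cite{DR15}, there is a Maurer--Cartan element $(\mu,\mu')$ of $\frL(\phi)$ with $\mu$ gauge equivalent to $\partial_1$. Let $B$ be $K'$ with differential $\partial+\mu'$. The gauge transformation followed by $\phi$ is a filtered map $\Tot\widetilde B\to B$ whose associated graded is $\phi$.
\end{proof}

\section{Existence of Cartan atlases}\label{atlas_sec}

Until Theorem \ref{atlas_thm}, all stacks are classical and of finite type. We fix $X\to BG$ and put $Z=X\times_{BG}\Spec k$.

Let $\cE$ be a quasi-coherent complex on $X$ with cohomology in degrees $\leq0$. Let $\ul\cE\to X$ be the presheaf whose fibre over an affine point $s:S\to X$ is the Dold--Kan space of $\mathbf{R}\Gamma(S,\mathbf{L}s^*\cE)$. For a vector bundle, this is the total space. Suppose that the fibre $\cF$ of a map $\cE\to\cE'$ of such complexes also lies in degrees $\le0$. Then $\ul\cE\to\ul{\cE'}$ is an $\ul\cF$-torsor. It is soft, because the obstruction to a lifting problem along a closed immersion with ideal $J$ lies in $H^1(S,J\otimes^{\mathbf L}\mathbf{L}s^*\cF)=0$.

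A \emph{linear tower} is a composite $W=W_r\to\dots\to W_0=X$ in which each step is a base change of $\ul{\cE}\to\ul{\cE'}$, for some surjection $\cE\to\cE'$ of coherent sheaves on $X$. Linear towers are soft.

\begin{lem}\label{fixed_point}
Let $T\to X$ be representable and separated, and suppose that $T$ has a Cartan atlas. If some linear tower $W\to X$ factors through $T$, then $X$ has a Cartan atlas.
\end{lem}

\begin{proof}
We first construct soft maps $Q_i\to W_i\times_XT$, with $Q_i$ affine and of finite type over $BG$. Let $Q_0$ be the atlas of $T$. Given $Q_{i-1}$, the presheaf $Q_{i-1}\times_{W_{i-1}}W_i$ is a torsor under $\ul\cF$, where $\cF$ is the derived pullback to $Q_{i-1}$ of a coherent sheaf. Since $G$ is reductive, $H^1(Q_{i-1},\cF)=0$, so this torsor is trivial. For the same reason there are a finite dimensional representation $V$ and a map $\cO\otimes V\to\cF$ on $Q_{i-1}$ that is surjective on $H^0$. We let $Q_i$ be the total space of $\cO\otimes V$. Its map to $\ul\cF$ is soft, which completes the induction.

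The graph $W\to W\times_XT$ of the given factorization is a base change of the closed immersion $T\to T\times_XT$. Hence
\[
\cY=W\times_{W\times_XT}Q_r
\]
is a closed substack of $Q_r$, and so it is affine and of finite type over $BG$. Both maps $\cY\to W\to X$ are soft. In particular $\cY\to X$ satisfies the infinitesimal lifting criterion, so it is smooth.
\end{proof}

Note that $T\to X$ is not required to be flat.

\begin{prop}\label{affine_diag}
If $Z$ has affine diagonal and unipotent (for instance, trivial) stabilizers, then $X$ has a Cartan atlas.
\end{prop}

\begin{proof}
Choose a surjective chart $p:U\to X$. It is an affine morphism. Put $\cA=p_*\cO_U$. For a quasi-coherent subsheaf $\cM\subset\cA$ containing the unit $1_\cA$, put
\[
T_\cM=\Spec_X\bigl(\Sym(\cM)/(1_\cA-1)\bigr).
\]
Then $T_\cA$ is the limit of the $T_\cM$ with $\cM$ coherent.

We claim that $T'=T_\cA\times_XZ$ is an affine scheme. Let $\cF$ be the direct image on $Z$ of a quasi-coherent sheaf on $T'$. The module structure gives a map $\cF\otimes\cA\to\cF$ that is left inverse to $\cF\to\cF\otimes\cA$. The sheaf $\cF\otimes\cA$ is a direct image from the affine scheme $U\times_XZ$ along an affine morphism, so it has no higher cohomology. Hence no quasi-coherent sheaf on $T'$ has higher cohomology. It follows that the stabilizers of $T'$ at closed points are linearly reductive. As they are also unipotent, they are trivial. By semicontinuity of dimension, all stabilizers of $T'$ are finite and unipotent, hence trivial. So $T'$ is an algebraic space, and it is affine by Serre's criterion.

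If a limit along affine transition maps is affine, then so is some term \cite[Theorem C]{Ryd15}. So there is a coherent $\cM$ such that $T_\cM$ is affine over $BG$. This $T_\cM$ is its own Cartan atlas.

Let $\cM^\vee=\mathcal{H}om(\cM,\cO_X)$, and let $\epsilon:\cM^\vee\to\cO_X$ be evaluation at $1_\cA$. Then $\epsilon$ is surjective. Indeed, duals of coherent sheaves commute with the flat pullback $p^*$, and the counit $p^*\cA\to\cO_U$ sends $1_\cA$ to $1$. The linear tower $W=\{w\in\ul{\cM^\vee}:\epsilon(w)=1\}$ maps to $T_\cM$, since a section of $s^*\cM^\vee$ defines a functional on $s^*\cM$. Now apply Lemma \ref{fixed_point}.
\end{proof}

To remove the hypothesis on the diagonal, we use a substitute for partitions of unity.

\begin{lem}\label{partition}
Suppose that $Z$ is an algebraic space. There are a surjective chart $p:U\to X$, a coherent sheaf $\cE$, a surjection $\epsilon:\cE\to\cO_X$ and a map $\rho:\cE\to p_*\cO_U$ with the following properties.
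\begin{enumerate}
\item If $x$ is a geometric point of $X$ and $w\in x^*\cE$ satisfies $\epsilon(w)=1$, then the function $\rho(w)$ is non-zero at some point of $U_x$.
\item If $S\to X$ is a chart and $w\in\Gamma(S,\cE)$, then the open set $\{\rho(w)\neq0\}\subset U\times_XS$ is affine.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an \'etale surjection $e:U\to Z$ with $U$ affine. By Zariski's main theorem, $U$ is open in a finite $Z$-space $\pi:\ol U\to Z$. Let $J$ be the ideal of the complement. Let $\cE_0\subset\cO_Z\oplus\pi_*J$ be the subsheaf of those \'etale local sections $(c,h)$ for which
\begin{equation}\label{mass}
c(z)=\sum_{y\in U_z}h(y)\qquad\text{at every geometric point }z.
\end{equation}
Stratify $Z$ by finitely many reduced subspaces $j_\alpha:Z_\alpha\to Z$ over which $e$ is finite. Then $\cE_0$ is the kernel of the map to $\bigoplus_\alpha j_{\alpha*}\cO_{Z_\alpha}$ given by $c-\mathrm{tr}(h)$ on each stratum, so $\cE_0$ is coherent. The projection $\cE_0\to\cO_Z$ is surjective. Indeed, $e$ has sections \'etale locally, the image of such a section is open and closed in $\ol U$, and its characteristic function $h$ gives a section $(1,h)$ of $\cE_0$.

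The map $q:Z\to X$ is affine, so $q_*\cE_0\to q_*\cO_Z$ is surjective. Let $\cE$ be a coherent subsheaf of $q_*\cE_0$ whose image is $\cO_X\subset q_*\cO_Z$. Put $p=qe$, and let $\epsilon$ and $\rho$ be induced by $c$ and $h|_U$. Property (1) follows from \eqref{mass} at a point $z$ over $x$. For (2), note that $S'=S\times_XZ$ is affine, and that $\rho(w)$ extends to a function on the affine scheme $\ol U\times_ZS'$ that vanishes outside $U\times_ZS'=U\times_XS$.
\end{proof}

\begin{prop}\label{general_diag}
If $Z$ is an algebraic space, then $X$ has a Cartan atlas.
\end{prop}

\begin{proof}
Take the data of Lemma \ref{partition}. The scheme $R=U\times_XU$ is quasi-affine, so it is covered by finitely many affine open sets $\{g_a\ne0\}$, where $g_1,\dots,g_l\in\Gamma(R,\cO)$. Let $r:R\to X$ be the projection. The map $\rho$ is a section of $p^*\cE^\vee$. Let $\rho_1,\rho_2\in\Gamma(R,r^*\cE^\vee)$ be its two pullbacks.

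Let $w,w'$ be sections of $\cE$ over a chart $S$, and put $h=\rho_1(w)\rho_2(w')$. By (2), the open set $\{h\ne0\}\subset R\times_XS$ is affine. The $g_a$ have no common zero, so they generate the unit ideal on this open set. Hence a power of $h$ lies in the ideal of $\Gamma(R\times_XS,\cO)$ generated by the $g_a$. As $\cE$ is coherent, there is therefore an $n\geq 1$ such that $(\rho_1\otimes\rho_2)^{\otimes n}:\cE^{\otimes2n}\to r_*\cO_R$ lands in the image of $(g_a):(r_*\cO_R)^{l}\to r_*\cO_R$. Choosing a large coherent subsheaf $\cK$ of the fibre product of these two maps, we get a surjection $\tau:\cK\to\cE^{\otimes2n}$ and sections $\mu_a\in\Gamma(R,r^*\cK^\vee)$ with
\begin{equation}\label{mu_eq}
(\rho_1\otimes\rho_2)^{\otimes n}\circ\tau=\sum_ag_a\mu_a .
\end{equation}

Let $\ol T\subset\Spec_X\Sym(\cE^\vee\oplus\cK^\vee)$ be the closed substack defined by the equations
\[
f_1f_2\cdots f_{2n}=(f_1\otimes\dots\otimes f_{2n})\circ\tau
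\]
for local sections $f_i$ of $\cE^\vee$. Then $\rho$ is a function on the affine scheme $\ol T\times_XU$. Let $U'$ be the affine open set where it is non-zero, and let $T\subset\ol T$ be the image of $U'$, which is open. The map $T\to X$ is representable and separated.

We claim that $T$ has affine diagonal. We have $U'\times_TU'=\{\rho_1\rho_2\ne0\}\subset\ol T\times_XR$. By \eqref{mu_eq}, the identity $(\rho_1\rho_2)^n=\sum_ag_a\mu_a$ holds between functions on $\ol T\times_XR$. So the $g_a$ generate the unit ideal in the ring of global functions on $U'\times_TU'$. The locus in $U'\times_TU'$ where a given $g_a$ is non-zero is affine. Hence $U'\times_TU'$ is affine, which proves the claim. By Proposition \ref{affine_diag}, $T$ has a Cartan atlas.

Finally, consider the linear tower
\[
W_1=\{w\in\ul\cE:\epsilon(w)=1\},\qquad W=W_1\times_{\ul{\cE^{\otimes 2n}}}\ul\cK,
\]
formed using $w\mapsto w^{\otimes2n}$ and $\tau$. Evaluation of functionals defines a map $W\to\ol T$, which lands in $T$ by (1). Now apply Lemma \ref{fixed_point}.
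\end{proof}

\begin{thm}\label{atlas_thm}
Let $X\to BG$ be a map of derived Artin stacks with fibre $Z$. Suppose that either
\begin{enumerate}[\quad\rm(a)]
\item $Z$ is a quasi-compact quasi-separated derived algebraic space, or
\item $Z^{\cl}$ is of finite type, with affine diagonal and unipotent stabilizers.
\end{enumerate}
Then $X$ has a Cartan atlas.
\end{thm}

\begin{proof}
We first find a Cartan atlas $\cY_0$ of $X^{\cl}$. In case (b), this is Proposition \ref{affine_diag}. In case (a), noetherian approximation (\cite[Corollary B]{Ryd23} and \cite[Theorem D]{Ryd15}) gives an affine map from $X^{\cl}$ to a classical stack that is representable and of finite presentation over $BG$. We pull back the atlas given by Proposition \ref{general_diag}.

Let $X_{\le n}$ be the Postnikov truncations of $X$. Each $X_{\le n+1}$ is a square-zero extension of $X_{\le n}$, classified by a map $\bL_{X_{\le n}}\to(\pi_{n+1}\cO_X)[n+2]$. Suppose that $\cY_0$ has been extended to a smooth map $\cY_n\to X_{\le n}$. To extend it over $X_{\le n+1}$, we must extend the pullback of the classifying map to $\bL_{\cY_n}$ (see \cite[Section 7.4.2]{HA}). The obstruction lies in
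\[
H^{n+3}\bigl(\cY_0,\,T_{\cY_0/X^{\cl}}\otimes\pi_{n+1}\cO_X\bigr),
\]
which vanishes because $\cY_0$ is affine over $BG$. In the limit we obtain a smooth map $\cY\to X$ with truncation $\cY_0\to X^{\cl}$. It is a Cartan atlas, since softness and affineness depend only on truncations.
\end{proof}

Case (a) applies to the stacks of Theorem \ref{main_thm}, because $[Z/H]=[(Z\times^HG)/G]$.

\section{Functoriality of polyvectors}\label{funct_sec}

We need a setting that contains both algebroids and stacky CDGAs. A \emph{filtered CDGA} will mean a CDGA $C$ with a complete multiplicative filtration $C=F^0\supset F^1\supset\cdots$ that comes from a grading of the underlying algebra. We write $C_{(0)}=\gr^0C$. Modules carry complete filtrations of the same shape, and $\Omega^1$, $\otimes$ and $\Sym$ are completed. Let $\hHom_C(M,N)$ be the complex of $C$-linear maps that lower the filtration by a bounded amount. We define $\Pol^*(C,m)$ using $\hHom$. For the total algebra of a stacky CDGA, these are the definitions of \cite[Section 3]{Pri17}. For an algebroid the filtrations are finite, so these are the ordinary constructions.

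A module is \emph{bounded} if its graded pieces $\gr^i$ are acyclic for $i\gg0$. Put $\ol M=M\otimes_CC_{(0)}$. We say that $M$ is \emph{tame} if $\gr M$ is cofibrant over $\gr C$ and $\ol M$ is bounded. A map $M\to M'$ of tame modules is a \emph{total equivalence} if $\ol M\to\ol{M'}$ is a quasi-isomorphism after forgetting filtrations. Both notions are preserved by shifts, symmetric powers and base change.

\begin{lem}\label{devissage}
Let $M$ be tame, and suppose that $\gr^aN$ is acyclic for $a>r$. Then $\hHom_C(M,N)$ and $M\otimes_CN$ are naturally quasi-isomorphic to complexes with finite filtrations, whose quotients are respectively
\[
\RHom_{C_{(0)}}(\ol M,\gr^aN)\qquad\text{and}\qquad\ol M\otimes^{\mathbf L}_{C_{(0)}}\gr^aN\qquad(0\le a\le r).
\]
In particular, both send total equivalences in $M$ to quasi-isomorphisms. Moreover, $\hHom_C(M,-)$ sends maps that are surjective on $\gr$ to surjections.
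\end{lem}

\begin{proof}
Ignoring differentials, $M$ is a filtered retract of a completed free module. To see this, lift generators of $\gr M$, and lift a splitting by successive approximation. This proves the last statement. It also shows that both functors commute with $\gr$. Their values have complete and exhaustive filtrations, and $\gr M$ is cofibrant, so we may replace $N$ by $N/F^{r+1}N$. The filtration of $N$ now gives the quotients $\colim_i\Hom_{C_{(0)}}(\ol M/F^i,\gr^aN)$ and $\lim_i(\ol M/F^i)\otimes_{C_{(0)}}\gr^aN$. Each $\ol M/F^i$ is cofibrant, and it is quasi-isomorphic to $\ol M$ for $i\gg0$.
\end{proof}

Consider bounded filtered CDGAs $C$ with $\Omega^1(C)$ tame. A map $C\to C'$ between these is \emph{\'etale} if $\Omega^1(C)\otimes_CC'\to\Omega^1(C')$ is a total equivalence. For cofibrant stacky CDGAs this means homotopy formally \'etale in the sense of \cite[Section 3.4]{Pri17}. For an \'etale map, consider
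\begin{equation}\label{cospan}
\Pol^p(C,m)\longrightarrow\hHom_C\bigl(\Sym^p_C(\Omega^1(C)[m+1]),C'\bigr)\longleftarrow\Pol^p(C',m).
\end{equation}
By Lemma \ref{devissage}, the right arrow is a quasi-isomorphism, and the left arrow is surjective if $\gr C\to\gr C'$ is. Two polyvectors with the same image are called \emph{related}. Products and brackets of related polyvectors are related.

Let $\cC$ be the category of such algebras, with the \'etale maps that are surjective on $\gr$. For a chain $\sigma=(C_0\to\dots\to C_r)$ in $\cC$, let $\Pol^*(\sigma,m)$ be the $P_{m+2}$-algebra of tuples of related polyvectors. By induction on $r$, its projection to $\Pol^*(C_0,m)$ is a quasi-isomorphism, being the base change of a quasi-isomorphism along a surjection. The category $\cC$ is the $\infty$-categorical localization of the opposite of its category of simplices at the maps preserving the initial vertex \cite[Proposition 7.3.15]{Cis19}. Hence $\sigma\mapsto\Pol^*(\sigma,m)$ induces an $\infty$-functor $\bPol$ from $\cC$ to weight graded $P_{m+2}$-algebras. The construction has the following three properties.

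\begin{enumerate}[\quad(P1)]
\item Both $\bPol$ and $C\mapsto\Omega^*(C)$ invert the maps in $\cC$ that are quasi-isomorphisms on $\gr$.
\item Let $C_\alpha$ be a diagram in $\cC$, and let $P_\alpha$ be a strict diagram of algebras, or of complexes. Maps $P_\alpha\to\Pol^*(C_\alpha,m)$ that send each element and its image under a transition map to related polyvectors define a natural transformation $P_\alpha\to\bPol(C_\alpha)$.
\item For $C'$ under a fixed $C$, the weight $p$ part of $\bPol(C')$ is equivalent to the middle term of \eqref{cospan}, naturally in $C'$.
\end{enumerate}

On cofibrant stacky CDGAs, this is the construction of \cite[Sections 2.1 and 3.4]{Pri17}, carried out before passing to Maurer--Cartan spaces, as in \cite{Yeu21}. We recall from there that cofibrant objects and surjections present the whole $\infty$-category of stacky CDGAs. So $\bPol$ descends to the $\infty$-category of stacky CDGAs satisfying our boundedness conditions, with all \'etale maps. Its Maurer--Cartan space is Pridham's functor of Poisson structures.

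Let $\cS$ be the $\infty$-category of charts of $X$, with all maps over $X$. By Proposition \ref{dr_prop}(1), a cofibrant model $C$ of $\bD(U/X)$ is bounded, $\Omega^1(C)$ is tame, and
\[
\ol{\Omega^1(C)}\simeq\mathrm{fibre}(\bL_U\to\bL_{U/X})\simeq\bL_X|_U .
\]
Thus every map in $\cS$ induces an \'etale map of stacky CDGAs, and we may define
\[
\DR^*(X)=\holim_{U\in\cS}\Omega^*(\bD(U/X)),\qquad\Pol^*(X,m)=\holim_{U\in\cS}\bPol(\bD(U/X)).
\]

\begin{lem}\label{descent_lem}
The two functors on $\cS$ in this definition are \'etale sheaves, and they invert the projections $U\times\bA^1\to U$.
\end{lem}

\begin{proof}
It suffices to consider underlying complexes in a fixed weight. Fix a chart $U$ and put $C=\bD(U/X)$. By (P3) and Lemma \ref{devissage}, on charts $U'$ over $U$ the two functors have the form $M\otimes_C\bD(U'/X)$ and $\hHom_C(M,\bD(U'/X))$, for fixed tame modules $M$.

If $U'\to U$ is \'etale, then $\gr^a\bD(U'/X)\simeq\gr^aC\otimes_{\cO(U)}\cO(U')$. So the sheaf property follows from Lemma \ref{devissage} and descent for modules. By Proposition \ref{dr_prop}(1), we also have $\bD(U\times\bA^1/X)\simeq C\otimes\bD(\bA^1)$. The complex $\bD(\bA^1)$ deformation retracts onto $k$ by a homotopy that lowers the level by one, and both functors preserve such homotopies.
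\end{proof}

\begin{prop}\label{pridham_prop}
The spaces of $m$-shifted pre-symplectic and Poisson structures on $X$ in the sense of \cite{Pri17} are those defined by $\DR^*(X)$ and $\Pol^*(X,m)$. A pre-symplectic structure is symplectic if and only if its $2$-form is non-degenerate on $\bL_X|_U$ for one surjective chart $U$.
\end{prop}

\begin{proof}
In \cite[Section 3]{Pri17}, one presents $X$ by a derived Artin hypergroupoid $X_\bullet$, and takes the homotopy limit over $j\in\Delta$ of the spaces attached to $D^*\cO(X_\bullet^{\Delta^j})$. The result does not depend on the presentation. Any coskeletal smooth hypercover of $X$ by derived affine schemes gives a presentation \cite{Pri13}. We choose a convenient one.

Let $T_\bullet$ be the \v{C}ech nerve of a surjective chart $U$. Its terms are quasi-affine. Choose an \'etale surjection $T'\to T_1$ with $T'$ affine; it is an affine morphism. Let $X_n\to T_n$ be the base change of $\prod T'\to\prod T_1$, where the products run over all maps $[1]\to[n]$ in $\Delta$. Then $X_0$ is affine over $U$, and for $n\geq1$, $X_n$ is affine over $T'\times_U\dots\times_UT'$. So all $X_n$ are affine. The relative matching maps of $X_\bullet\to T_\bullet$ are base changes of $T'\to T_1$ for $n\le1$, and are equivalences for $n\ge2$. So $X_\bullet$ is a coskeletal smooth hypercover of $X$.

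Both $X_\bullet^{\Delta^j}$ and $\check C(X_j/X)$ are degreewise \'etale over $T_\bullet^{\Delta^j}=\check C(T_j/X)$. So the map between them is degreewise \'etale, and Proposition \ref{dr_prop}(2) gives $D^*\cO(X_\bullet^{\Delta^j})\simeq\bD(X_j/X)$, naturally in $j$. Smooth surjections have sections \'etale locally, so $X_\bullet$ is a coskeletal hypercover of the final \'etale sheaf on $\cS$. By Lemma \ref{descent_lem} and \cite[Lemma 6.5.3.9]{HTT}, the limits over $\cS$ and over $X_\bullet$ agree. Passing to the spaces of structures commutes with homotopy limits. Finally, non-degeneracy is stable under pullback and is \'etale local, so it holds on all charts if it holds on one surjective chart.
\end{proof}

\section{Comparison with the general notions}\label{comparison_sec}

Let $B$ be a Cartan model of $X$, with atlas $\cY=[Y/G]$. Choose an embedding $G\subset\GL_n$. For $N\geq n$, let $E_N$ be the variety of pairs of linear maps $a:k^n\to k^N$ and $b:k^N\to k^n$ with $ba=1$. It is smooth and affine, and it is a $G$-torsor over the smooth affine variety $E_N/G$. There are equivariant closed immersions $E_N\subset E_{N+1}$. The derived schemes
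\[
U_N=(Y\times E_N)/G=\cY\times_{BG}(E_N/G)
\]
form a sequence of surjective charts of $X$.

\begin{lem}\label{tower_lem}
The map $\colim_NE_N/G\to BG$ is soft. If a contravariant functor $F$ on $\cS$, with values in a complete $\infty$-category, inverts the projections $U\times\bA^1\to U$, then $\holim_\cS F\simeq\holim_NF(U_N)$.
\end{lem}

\begin{proof}
A map $S\to BG$ from an affine scheme determines a vector bundle $\cV$ of rank $n$. A lift to $E_N/G$ is a pair $a:\cV\to\cO^N$, $b:\cO^N\to\cV$ with $ba=1$. For some $N$ there is such a pair $(\alpha,\beta)$ on $S$. Given a pair on $S_0\subset S$, extend $a$ and $b$ arbitrarily to $S$. Then $ba=1-c$, where $c$ vanishes on $S_0$. The pair
\[
a'=(a,\ \alpha c),\qquad b'=((1+c)b,\ c\beta)
\]
satisfies $b'a'=1$ and restricts to the given pair, padded with zeros. This proves the first statement. It follows that $\colim_NU_N\to X$ is soft.

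For a derived affine scheme $S$ over $X$, put $P(S)=\colim_N\Map_X(S,U_N)$. We claim that $P(S)\to P(S_0)$ is surjective on $\pi_0$ for each closed immersion $S_0\to S$. By softness, the restriction to $S_0^{\cl}$ of a point of $P(S_0)$ extends to $S^{\cl}$. Since $U_N\to X$ is quasi-affine, we can glue to get a point of $P$ on the pushout $S_1=S_0\sqcup_{S_0^{\cl}}S^{\cl}$. The map $S_1\to S$ is an isomorphism on truncations and $U_N\to X$ is smooth, so this point extends to $S$.

Let $\Delta^\bullet_k$ be the algebraic simplices, and let $U$ be a chart. By the same gluing property, the matching maps of the simplicial space $P(U\times\Delta_k^\bullet)$ are the restrictions $P(U\times\Delta_k^j)\to P(U\times\partial\Delta_k^j)$. They are surjective on $\pi_0$, so the realization of this simplicial space is contractible \cite[Lemma 6.5.3.11]{HTT}. The map from $P$ to the presheaf $U\mapsto|P(U\times\Delta^\bullet_k)|$ is an $\bA^1$-equivalence \cite[Section 2.3]{MV99}. So $P$ is $\bA^1$-equivalent to the final presheaf on $\cS$. Evaluating $F$ on these two presheaves gives the result.
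\end{proof}

Put
\[
B_N=B\otimes\bD(E_N),\qquad C_N=(B_N)^G .
\]
The $C_N$ form a tower of filtered CDGAs, whose transition maps are surjective on $\gr$. By descent along $E_N\to E_N/G$, taking invariants is a symmetric monoidal equivalence from equivariant DG modules over $B_N$ to DG modules over $C_N$.

\begin{lem}\label{CN_lem}
The tower $C_N$ lies in $\cC$, and
\[
\DR^*(X)\simeq\holim_N\Omega^*(C_N),\qquad\Pol^*(X,m)\simeq\holim_N\bPol(C_N).
\]
\end{lem}

\begin{proof}
For charts $S\to BG$, consider the natural maps
\[
\bD(U_N/X)\longrightarrow\bD((U_N)_S/X_S)\longleftarrow\bD(\cY_S/X_S)\otimes_{\cO(S)}\bD((E_N/G)_S/S).
\]
By Proposition \ref{dr_prop}(1), the second is an equivalence, and the first becomes one after taking the limit over $S$. So the tower $\bD(U_N/X)$ is equivalent to $(\widetilde B\otimes\bD(E_N))^G$, with $\widetilde B$ as in Definition \ref{model_def}. Choose inductively a tower of surjections between cofibrant stacky CDGAs $C_N'$, with trivial fibrations to this tower. We obtain compatible maps $\Tot C'_N\to C_N$ that are surjective quasi-isomorphisms on $\gr$.

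The algebra $A_N=\gr^0C_N=(A\otimes\cO(E_N))^G$ is almost cofibrant. Indeed, \'etale locally on $E_N/G$ it is the tensor product of $A$ with a smooth algebra, so $\Omega^1(A_N)$ computes its cotangent complex. Also $\Omega^1(A_N)$ is an extension of $(\Omega^1(A)\otimes\cO(E_N))^G$ by the pullback of $\Omega^1(E_N/G)$. As a graded module, $\Omega^1(A)$ is an equivariant summand of $A\otimes W$ for some graded representation $W$. So $\Omega^1(A_N)$ is projective as a graded module and bounded above, hence cofibrant.

Now $\gr C_N$ is the symmetric algebra over $A_N$ of a shifted vector bundle pulled back from $E_N/G$. So $\Omega^1(\gr C_N)$ is cofibrant and computes the cotangent complex. It follows that $\Omega^1(C_N)$ is tame and that $\Tot C_N'\to C_N$ is \'etale. The transition maps of $C'_N$ are \'etale, hence so are those of $C_N$. The result now follows from (P1) and Lemmas \ref{descent_lem} and \ref{tower_lem}.
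\end{proof}

Give $\frg^*$ level $1$ in \eqref{ocar}. Let $\iota_i$ be the derivation of $B_N$ of degree $-1$ that vanishes on $B$ and is contraction with $\xi_i$ on $\bD(E_N)$. Consider the equivariant filtered derivation
\[
\nabla:B_N\longrightarrow\OCar^1(B)\otimes\bD(E_N),\qquad\nabla=d\otimes\id-\sum_iu^i\iota_i .
\]
By \eqref{ocar} and Cartan's formula $\partial\iota_i+\iota_i\partial=\id\otimes L_i$, we have
\begin{equation}\label{nabla_eq}
\partial\nabla-\nabla\partial=\sum_iu^i\,(L_i\otimes\id+\id\otimes L_i).
\end{equation}
Hence $dx\mapsto\nabla x$, $u^i\mapsto u^i$ is a map of DG modules $\OCar^1(B_N)\to\OCar^1(B)\otimes\bD(E_N)$. It is left inverse to the obvious inclusion. Put
\[
M_N=(\OCar^1(B)\otimes\bD(E_N))^G,\qquad M_N'=\OCar^1(B_N)^G .
\]
These $C_N$-modules are tame, by the argument used for $\Omega^1(C_N)$.

\begin{lem}\label{total_lem}
The obvious maps $\Omega^1(C_N)\to M_N'\leftarrow M_N$ and the map $\kappa:\Omega^1(C_N)\to M_N$ induced by $\nabla$ are total equivalences. The map $\kappa$ is surjective.
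\end{lem}

\begin{proof}
For a smooth affine variety $E$, the complex $\ol{\Omega^1(\bD(E))}$ is the fibre of the identity map of $\Omega^1(E)$. So it is contractible.

The derivation $\nabla$ vanishes on the subalgebra $\bD(E_N/G)\subset C_N$ of basic forms. This gives a sequence of complexes
\[
0\to\ol{\Omega^1(\bD(E_N/G))}\otimes_{\cO(E_N/G)}A_N\to\ol{\Omega^1(C_N)}\xrightarrow{\ \ol\kappa\ }\ol{M_N}\to0 .
\]
Its exactness can be checked on $\gr$, and then \'etale locally on $E_N/G$. If $E_N=G\times S$, then $\gr C_N\cong\gr B\otimes\Sym(\frg^*[-1])\otimes\bD(S)^\#$, where $\frg^*$ consists of the invariant $1$-forms on $G$. The middle term splits accordingly into three summands, and $\gr\ol\kappa$ is, up to sign, the projection onto the first two. So the sequence is exact. Hence $\kappa$ is a total equivalence, and it is surjective because the filtration is finite.

The cokernel of the injection $M_N\to M'_N$ is $(B\otimes\Omega^1(\bD(E_N)))^G$, whose reduction modulo $F^1C_N$ is contractible. So this injection is a total equivalence, and so is its left inverse $M_N'\to M_N$. Since $\kappa$ is the composite $\Omega^1(C_N)\to M_N'\to M_N$, the remaining map is a total equivalence too.
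\end{proof}

\begin{lem}\label{acyclic_lem}
Let $\Phi$ be a DG functor from complexes of representations of $G$ to complexes. Then $\Phi(k)\to\holim_N\Phi(\bD(E_N))$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
By Lemma \ref{tower_lem}, $\colim_NE_N\to\Spec k$ is soft. Applying this to $E_N\times\{0,1\}\subset E_N\times\bA^1$, we see that $E_N\subset E_{N'}$ is $\bA^1$-homotopic to a constant map for some $N'$. So $\bD(E_{N'})/k\to\bD(E_N)/k$ is zero on cohomology. Since representations of $G$ are semisimple, this map is equivariantly null-homotopic. The functor $\Phi$ preserves homotopies and degreewise split exact sequences. Hence the cone of the map in question is the homotopy limit of the tower $\Phi(\bD(E_N)/k)$, whose cohomology is pro-zero.
\end{proof}

Write $\Sigma^p=\Sym^p_B(\OCar^1(B)[m+1])$. For $\pi\in\PCar^p(B,m)$, extend $\pi$ linearly over $\bD(E_N)$, and put
\[
\rho_N(\pi)(c_1,\dots,c_p)=\pi(\nabla c_1,\dots,\nabla c_p),\qquad c_j\in C_N .
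\]

\begin{lem}\label{rho_lem}
The map $\rho_N:\PCar^*(B,m)\to\Pol^*(C_N,m)$ is injective, and it preserves differentials, products and brackets.
\end{lem}

\begin{proof}
In weight $p$, the map $\rho_N$ is the composite of injective chain maps
\begin{equation}\label{rho_factor}
\begin{split}
\Hom_B^G(\Sigma^p,B)\longrightarrow\Hom^G_B(\Sigma^p,B_N)&=\Hom_{C_N}\bigl(\Sym^p_{C_N}(M_N[m+1]),C_N\bigr)\\
&\xrightarrow{\ \kappa^*\ }\Pol^p(C_N,m).
\end{split}
\end{equation}
For the other two assertions we may ignore differentials. Composition with $\nabla$ defines a map
\[
\Pol^*(B,m)\otimes\Sym(\frg[-m])\longrightarrow\Pol^*(B_N,m)
\]
before taking invariants. It is multiplicative, because it is dual to a map of symmetric coalgebras. It sends an element of $\Pol^*(B,m)$ to its $\bD(E_N)$-linear extension, and it sends $\xi_i$ to $\iota_i$, up to a sign. The $\iota_i$ have zero bracket with one another and with these extensions. So the map preserves brackets. It takes invariant elements to equivariant multiderivations. These preserve $C_N$, and restriction to $C_N$ respects products and brackets.
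\end{proof}

\begin{thm}\label{poisson_thm}
If $B$ is a Cartan model of $X$, then $\PCar^*(B,m)\simeq\Pol^*(X,m)$ as weight graded $P_{m+2}$-algebras. Hence the space of $m$-shifted Poisson structures in the Cartan model of $B$ is equivalent to the one defined for $X$ in \cite{Pri17}.
\end{thm}

\begin{proof}
The derivation $\nabla$ commutes with restriction from $E_{N+1}$ to $E_N$. So $\rho_{N+1}(\pi)$ and $\rho_N(\pi)$ are related. By (P2) and Lemma \ref{rho_lem}, we obtain a map of algebras
\[
\PCar^*(B,m)\longrightarrow\holim_N\bPol(C_N).
\]
The target is $\Pol^*(X,m)$ by Lemma \ref{CN_lem}.

Fix a weight $p$, and put $\Phi(K)=\Hom^G_B(\Sigma^p,B\otimes K)$. The maps $\kappa^*$ in \eqref{rho_factor} also satisfy the hypothesis of (P2), and they are quasi-isomorphisms by Lemmas \ref{devissage} and \ref{total_lem}. So they identify the weight $p$ part of the tower $\bPol(C_N)$ with the strict tower $\Phi(\bD(E_N))$. Our map then becomes the quasi-isomorphism of Lemma \ref{acyclic_lem}. The last statement follows from Proposition \ref{pridham_prop}.
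\end{proof}

\begin{thm}\label{sympl_thm}
If $B$ is a Cartan model of $X$, then $\DRCar^*(B)\simeq\DR^*(X)$ as commutative algebras in bicomplexes. The space of $m$-shifted symplectic structures in the Cartan model of $B$ is equivalent to the one defined for $X$ in \cite{Pri17}.
\end{thm}

\begin{proof}
The inclusions $C_N\subset B_N\supset B$ give strict maps of towers
\[
\Omega^*(C_N)\longrightarrow\DRCar^*(B_N)\longleftarrow\DRCar^*(B),
\]
which respect the products and both differentials. In weight $p$, the middle term is $\Lambda^p_{C_N}M'_N$. By Lemmas \ref{devissage} and \ref{total_lem}, it receives quasi-isomorphisms from $\Omega^p(C_N)$ and from
\[
\Lambda^p_{C_N}M_N=\bigl(\Lambda^p_B\OCar^1(B)\otimes\bD(E_N)\bigr)^G .
\]
So the left map is an equivalence, and by Lemma \ref{acyclic_lem} the right map becomes one in the limit. Together with Lemma \ref{CN_lem}, this proves the first statement and identifies the spaces of pre-symplectic structures.

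Corresponding structures have cohomologous $2$-forms in $\Lambda^2M_N'$. By Proposition \ref{pridham_prop} and Lemma \ref{total_lem}, a structure in the Cartan model is therefore symplectic on $X$ exactly when its $2$-form is non-degenerate on $\ol{M_N}$. The $A_N$-module $\ol{M_N}$ and the $A$-module $\OCar^1(B)\otimes_BA$ have the same base change to $A\otimes\cO(E_N)$, compatibly with the $2$-forms. This algebra is faithfully flat over both $A_N$ and $A$, so the two non-degeneracy conditions agree.
\end{proof}

This completes the proof of Theorem \ref{main_thm}, apart from its last sentence. For that, note that if $B$ is finite then $\OCar^1(B)$ is finitely generated and projective as a graded module. So $\DRCar^*(B)$ and $\PCar^*(B,m)$ are the $G$-invariants of finitely generated algebras, and they are finitely generated by Hilbert's theorem.

\section{Stacks that are not global quotients}

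The comparison theorems apply to every stack with a Cartan atlas. When the diagonal is affine, these stacks can be described exactly.

\begin{prop}\label{iff_prop}
Let $X\to BG$ be a map of derived Artin stacks, where $X^{\cl}$ is of finite type with affine diagonal. Then $X$ has a Cartan atlas if and only if every stabilizer of $X^{\cl}$ maps to $G$ with unipotent kernel.
\end{prop}

\begin{proof}
These kernels are the stabilizers of the fibre $Z$, so the condition is sufficient by Theorem \ref{atlas_thm}(b). Conversely, let $[Y/G]\to X$ be a Cartan atlas, and let $z$ be a geometric point of $Z$ with stabilizer $K$. The fibre $Y_z$ is a smooth affine variety with a free $K$-action. Softness, applied to a closed immersion $Y_z\subset\bA^N$, shows that $Y_z$ is a retract of $\bA^N$. So its Euler characteristic is $1$. The order of any finite subgroup of $K$ divides this number. A linear algebraic group in characteristic zero with no non-trivial finite subgroup is unipotent.
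\end{proof}

The next result shows that some stacks have no finite model of Cartan type, whether or not it comes from an atlas. Let $k=\bC$. Let $C$ be the nodal curve obtained from $\bA^1$ by identifying $0$ and $1$. Let $T$ be the torus over $C$ obtained from $\bG_m^2\times\bA^1$ by identifying the fibres over $0$ and $1$ through $\gamma=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The classifying stack $BT$ is finitely presented and has affine diagonal.

\begin{thm}\label{counter_thm}
Let $G$ be any reductive group.
\begin{enumerate}
\item If $X$ is the classifying stack of an elliptic curve, then there is no $G$-algebroid $B$ with $\DR^*(X)\simeq\DRCar^*(B)$ or with $\Pol^*(X,m)\simeq\PCar^*(B,m)$.
\item If $X=BT$, then there is no finite $G$-algebroid $B$ with $\DR^*(X)\simeq\DRCar^*(B)$ as algebras in bicomplexes.
\end{enumerate}
\end{thm}

\begin{proof}
(1) In weight $0$, either equivalence gives $\mathbf R\Gamma(X,\cO)\simeq B^G$. The right side vanishes in degrees above $\dim V$. For an elliptic curve $E$, the bar spectral sequence gives $H^*(BE,\cO)=\Sym(H^1(E,\cO)[-2])$, which is unbounded.

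(2) Write $\widehat{\Omega}$ for the product total complex of $\Omega^*$. For a derived affine scheme over $\bC$ whose truncation is of finite type, $\widehat\Omega$ computes the singular cohomology of the truncation (see \cite{Bha12} and \cite[Section 5]{Toe14}). For a filtered CDGA $R$, the map $\widehat\Omega(R)\to\widehat\Omega(R_{(0)})$ is a quasi-isomorphism, because contraction with the Euler derivation of $\gr R$ shows that the graded pieces of positive level are acyclic.

It follows that $H=H^*(\widehat\Omega(B))$ is finite dimensional when $B$ is finite. Filter the product total complex of $\DRCar^*(B)$ by the polynomial degree in $\frg^*$. The resulting spectral sequence has first page $(H\otimes\Sym(\frg^*[-2]))^G$. This is finite dimensional in each degree, and is a finite module over the finitely generated algebra $\Sym(\frg^*[-2])^G$, which consists of cocycles. So the total cohomology of $\DRCar^*(B)$ is a finitely generated algebra.

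On the other hand, the first paragraph and descent show that the total cohomology of $\DR^*(X)$ is the singular cohomology of $X$. The homotopy type of $X$ fibres over a circle, with fibre $(\bC\mathbb{P}^\infty)^2$. In suitable coordinates, the monodromy acts on the cohomology $\bC[x,y]$ of the fibre by $x\mapsto x$ and $y\mapsto y+x$. The Wang sequence gives
\[
H^{\mathrm{even}}(X)=\bC[x],\qquad H^{\mathrm{odd}}(X)=\bigl(\bC[x,y]/(x)\bigr)[-1].
\]
Products of odd classes vanish, since the even part injects into the cohomology of the fibre. So the odd part is infinite dimensional and is annihilated by all classes of positive degree. Hence $H^*(X)$ is not finitely generated.
\end{proof}

\appendix

\section{Relative de Rham algebras}\label{app_dr}

We prove Proposition \ref{dr_prop}. It identifies two kinds of formal completion that are used in \cite{CPTVV} and \cite{Pri17}. Connective stacky CDGAs may be replaced by ones concentrated in intrinsic degrees $\le0$, and we do so here.

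Denormalization, with its shuffle product, has the following description. Adjoin to $C$ odd variables $\eta_0,\dots,\eta_n$ of level $-1$ and degree $-1$, with $\partial_0\eta_i=0$ and $\partial_1\eta_i=1$. Then
\begin{equation}\label{denorm}
D^nC=\{c\in C[\eta_0,\dots,\eta_n]_{(0)}:\partial_1c=0\},
\end{equation}
and $\Delta$ acts on the indices. In the variables $\eta_i-\eta_0$, this is the usual formula $D^nC=\bigoplus_jC_{(j)}\otimes\Lambda^j(k^n)$. In particular, the codegeneracy $D^nC\to D^0C=C_{(0)}$ is surjective with nilpotent kernel.

\begin{proof}[Proof of Proposition \ref{dr_prop}]
Consider the following functor on connective stacky CDGAs:
\[
h(C)=\Map\bigl(\Spec D^\bullet C,\ \check C(U/X)\bigr)=U(C_{(0)})\times_{X(C_{(0)})}\holim_{n\in\Delta}X(D^nC).
\]
It is functorial in the arrow $U\to X$. We define $\bD(U/X)$ to be the object corepresenting $h$.

Let $U_\bullet\to\check C(U/X)$ be as in (2), or more generally degreewise a cofiltered limit of \'etale maps. The map from the constant simplicial object $\Spec C_{(0)}$ to $\Spec D^\bullet C$ is degreewise a nilpotent thickening. So lifting a point of $h(C)$ to $U_\bullet$ is the same as lifting its restriction to $\Spec C_{(0)}$. A map from a constant simplicial object is the same as a map to the term in degree $0$. As $U_0=U$, the space of lifts is contractible. Hence $D^*\cO(U_\bullet)$ corepresents $h$. This proves (2).

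Such a $U_\bullet$ always exists. Each $\check C(U/X)_n$ is open in a derived affine scheme over $U$, in which the diagonal $U$ is closed, being a section. So the diagonal has a cofinal system of affine open neighbourhoods. We let $U_n$ be the limit of all its open neighbourhoods. This is affine, and it is functorial in $[n]$.

For (1), note that the functor $C\mapsto C^\#$ has a right adjoint $K\mapsto K^\natural$. Here $K^\natural$ is the part of $K[\eta]$ of level $\ge0$, with $\partial_1K=0$ and $\partial_1\eta=1$. A map $\psi:C^\#\to K$ corresponds to $c\mapsto\psi(c)+\eta\,\psi(\partial_1c)$. Both functors preserve weak equivalences. By \eqref{denorm}, $D^\bullet K^\natural=D^{\bullet+1}K$. This cosimplicial algebra is split, with augmentation $K_{(0)}$, so $\holim_nX(D^nK^\natural)\simeq X(K_{(0)})$. Therefore
\[
\Map\bigl(\bD(U/X)^\#,K\bigr)\simeq U(K_{(0)}\oplus\eta K_{(1)})\times_{X(K_{(0)}\oplus\eta K_{(1)})}X(K_{(0)}).
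\]
By the definition of the relative cotangent complex, this is the space of pairs consisting of an algebra map $\cO(U)\to K_{(0)}$ and a module map $\bL_{U/X}[-1]\to K_{(1)}$. This is the universal property of $\Sym_{\cO(U)}(\bL_{U/X}[-1])$. The identity of $\bD(U/X)^\#$ corresponds to $c\mapsto c+\eta\,\partial_1c$, so $\partial_1$ is the universal derivation.
\end{proof}

\section{Finite equivariant resolutions}

The following is an equivariant form of a standard argument; compare \cite[Theorem 7.4.3.18]{HA}.

\begin{lem}\label{finite_res}
Let $R$ be a non-positively graded $G$-CDGA such that $H^0(R)$ is of finite type and $\bL_R$ is perfect. Then $R$ is equivariantly quasi-isomorphic to a $G$-CDGA $A$ with $A^0$ smooth and $A=\Sym_{A^0}(P)$ as a graded algebra, where $P$ is finitely generated, projective and in negative degrees. Such an $A$ is almost cofibrant.
\end{lem}

\begin{proof}
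Each $H^i(R)$ is a finite $H^0(R)$-module \cite[Theorem 7.4.3.18 and Proposition 7.2.4.31]{HA}. By attaching a finite dimensional representation in each of the degrees $0,-1,\dots,-s$, we obtain semi-free $G$-CDGAs $R_0\subset\dots\subset R_s\to R$, such that the cone of $R_s\to R$ has cohomology in degrees $\le-s-1$. Choose $s\ge1$ so that $\bL_R$ has Tor amplitude in $[-s-1,0]$. Then $\bL_{R/R_s}$ is perfect, with Tor amplitude in the same range. By \cite[Theorem 7.4.3.1]{HA}, it lies in degrees $\le-s-1$, and its cohomology $\ol P$ in degree $-s-1$ agrees with that of the cone. So $\bL_{R/R_s}$ is the shift of a projective module, and $\ol P$ is finitely generated and projective over $H^0(R)=R_0/J$.

Write $\ol P$ as the image of an invariant idempotent in $(R_0/J)\otimes\End(W)$, for a finite dimensional representation $W$. Lift the idempotent to an invariant element $e\in R_0\otimes\End(W)$. Put $S=R_0^G$ and $I=J^G$. By the Cayley--Hamilton theorem, $S[e]$ is finite over $S$, and $e^2-e$ is nilpotent in $S[e]/IS[e]$. So $e$ is congruent modulo $e^2-e$ to an idempotent of this quotient. This idempotent lifts after henselizing $S$ along $I$. Hence it lifts over some \'etale $S$-algebra $S'$ with $S'/IS'=S/I$.

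Put $A^0=R_0\otimes_SS'$. It is smooth, $A^0/JA^0=R_0/J$, and $\ol P$ lifts to an equivariant projective $A^0$-module $P'$. Tensoring $R_s$ and $R$ with $A^0$ over $R_0$ changes them only by quasi-isomorphisms, so we may do this. Lift $P'\to\ol P$ equivariantly to the cocycles of the cone, and use this lift to attach $P'[s+1]$ to $R_s$. We obtain a map $A\to R$ that is an isomorphism on $H^0$ and has $\bL_{R/A}\simeq0$. It is therefore a quasi-isomorphism.

Finally, $A^0\to A$ is a cofibration and $A^0$ is smooth, so $A$ is almost cofibrant.
\end{proof}

\begin{thebibliography}{CPTVV}

\bibitem[BD04]{BD04} A. Beilinson and V. Drinfeld, \emph{Chiral algebras}, AMS Colloquium Publications 51, 2004.

\bibitem[Bha12]{Bha12} B. Bhatt, \emph{Completions and derived de Rham cohomology}, arXiv:1207.6193.

\bibitem[BCLX]{BCLX} F. Bonechi, N. Ciccoli, C. Laurent-Gengoux and P. Xu, \emph{Shifted Poisson structures on differentiable stacks}, arXiv:1803.06685.

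\bibitem[BKSY]{BKSY} D. Borisov, L. Katzarkov, A. Sheshmani and S.-T. Yau, \emph{Global shifted potentials for moduli stacks of sheaves on Calabi--Yau four-folds}, arXiv:2007.13194.

\bibitem[BT26]{BT26} T. M. Botta and S. Tamagni, \emph{Quasimap critical cohomology, Coulomb branches, and quantum groups}, arXiv:2608.29400.

\bibitem[CPTVV]{CPTVV} D. Calaque, T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, \emph{Shifted Poisson structures and deformation quantization}, J. Topol. 10 (2017).

\bibitem[Cis19]{Cis19} D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[DR15]{DR15} V. Dolgushev and C. Rogers, \emph{A version of the Goldman--Millson theorem for filtered $L_\infty$-algebras}, J. Algebra 430 (2015).

\bibitem[FHK19]{FHK19} G. Faonte, B. Hennion and M. Kapranov, \emph{Higher Kac--Moody algebras and moduli spaces of $G$-bundles}, Adv. Math. 346 (2019).

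\bibitem[GK26]{GK26} A. G. Gorinov and E. S. Kosolapov, \emph{Affine models for Noetherian schemes}, arXiv:2605.25249.

\bibitem[Hoy17]{Hoy17} M. Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. 305 (2017).

\bibitem[Jou73]{Jou73} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, Lecture Notes in Math. 341, Springer, 1973.

\bibitem[HTT]{HTT} J. Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[MV99]{MV99} F. Morel and V. Voevodsky, \emph{$\bA^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).

\bibitem[PTVV]{PTVV} T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. IH\'ES 117 (2013).

\bibitem[Pri13]{Pri13} J. P. Pridham, \emph{Presenting higher stacks as simplicial schemes}, Adv. Math. 238 (2013).

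\bibitem[Pri17]{Pri17} J. P. Pridham, \emph{Shifted Poisson and symplectic structures on derived $N$-stacks}, J. Topol. 10 (2017).

\bibitem[Pri19]{Pri19} J. P. Pridham, \emph{A note on \'etale atlases for Artin stacks and Lie groupoids, Poisson structures and quantisation}, arXiv:1905.09255.

\bibitem[Ryd15]{Ryd15} D. Rydh, \emph{Noetherian approximation of algebraic spaces and stacks}, J. Algebra 422 (2015).

\bibitem[Ryd23]{Ryd23} D. Rydh, \emph{Absolute noetherian approximation of algebraic stacks}, arXiv:2311.09208.

\bibitem[Saf21]{Saf21} P. Safronov, \emph{Poisson--Lie structures as shifted Poisson structures}, Adv. Math. 381 (2021).

\bibitem[To\"e14]{Toe14} B. To\"en, \emph{Derived algebraic geometry}, EMS Surv. Math. Sci. 1 (2014).

\bibitem[Tot99]{Tot99} B. Totaro, \emph{The Chow ring of a classifying space}, Proc. Sympos. Pure Math. 67, 1999.

\bibitem[Tot04]{Tot04} B. Totaro, \emph{The resolution property for schemes and stacks}, J. Reine Angew. Math. 577 (2004).

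\bibitem[Wei89]{Wei89} C. Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. 83, 1989.

\bibitem[Yeu21]{Yeu21} W.-K. Yeung, \emph{Shifted symplectic and Poisson structures on global quotients}, arXiv:2103.09491.

\end{thebibliography}

\end{document}
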